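\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Aw}{\Op_N^{\mathrm{aw}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
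\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\title{The critical scale of quantum ergodicity in cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the scale down to which almost all eigenstates of a quantum cat map are equidistributed, uniformly in the dimension $N$ of the state space and in the eigenbasis. Let $d=1$ in position space and $d=2$ in phase space. For non-increasing radii $r_N\to0$, equidistribution on all balls of radius $r_N$ holds if and only if $r_N^d\log N/\log\log N\to\infty$. Han had located this threshold up to a factor $(\log N)^{o(1)}$.

We also find the order of the discrepancy. At logarithmic scales $r$ from the threshold up, almost all elements of every eigenbasis have discrepancy at most a constant times $(r^d\log N/\log\log N)^{-1/2}$. When $N$ has a short period, there is an eigenbasis in which every element has discrepancy at least of this order. Finally, we improve the known polynomial scales for almost all $N$ and for Hecke eigenbases.
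\end{abstract}
\maketitle

\section{Introduction}
\subsection{Small scale quantum ergodicity}
When a classical system is ergodic, almost all eigenstates of its quantization spread evenly over every fixed region. This is the quantum ergodicity theorem of Shnirelman \cite{Sh}, Zelditch \cite{Z1}, and Colin de Verdi\`ere \cite{CdV}. It is natural to ask how fast the region may shrink in the semiclassical limit. On negatively curved manifolds, Han \cite{Han1} and Hezari--Rivi\`ere \cite{HR} reached radii given by a small negative power of the logarithm of the eigenvalue, and the optimal radii are not known. In this paper, we find them for the quantum cat maps.

\subsection{Quantum cat maps}
Fix $M\in\mathrm{SL}(2,\Z)$ with $|\Tr M|>2$, acting on $\T^2=\mathbb{R}^2/\Z^2$. Its quantization, due to Hannay--Berry \cite{HB}, is a unitary operator $\hat M$ on a Hilbert space $\Hc_N$ of dimension $N$. Quantum ergodicity as $N\to\infty$ was established by Bouzouina--De Bi\`evre \cite{BD} and Zelditch \cite{Z3}. We follow the conventions of Han \cite{Han2}, which are recalled in Section \ref{sec:quantum}.

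Position space and phase space are treated together, through a parameter $d\in\{1,2\}$. For $\psi\in\Hc_N$, let $\mu_\psi$ be the position density $|\psi|^2$ on $\T$ if $d=1$, and the Husimi measure $\Hr_\psi\,dy$ on $\T^2$ if $d=2$. Let $B(x,r)$ be the open ball in $\T^d$. The discrepancy of a unit vector $\psi$ at the scale $r$ is
\[\Dc_r(\psi)=\sup_{x\in\T^d}\left|\frac{\mu_\psi(B(x,r))}{\Vol(B(x,r))}-1\right|.\]
An eigenbasis is an orthonormal basis of eigenvectors of $\hat M$. A unit vector $\psi$ is a quasimode of order $\ve$ if $\|\hat M\psi-e^{i\omega}\psi\|\le\ve$ for some real $\omega$.

\begin{defn}[\cite{Han2}]
Let $\Gc\subset\N$ be infinite. Almost all eigenstates are equidistributed at the scales $r_N$ along $\Gc$ if, for some $\delta_N\to0$, every eigenbasis of $\Hc_N$ with $N\in\Gc$ has at most $\delta_NN$ elements with $\Dc_{r_N}>\delta_N$.
\end{defn}

Let $P(N)$ be the period of $M$ modulo $N$, and let $e^\lambda$ be the spectral radius of $M$. The set
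\[\Pc_A=\{N\ge2:P(N)\le A\log N\}\]
of integers with short periods is infinite for $A>2/\lambda$. The best previous result is the following. Earlier, Chang--Zelditch \cite{CZ} had obtained comparable mass in phase space for $\alpha<\frac16$.

\begin{thm}[Han {\cite[Theorems 1.2 and 1.8]{Han2}}]\label{thm:Han}
Almost all eigenstates are equidistributed at the scales $(\log N)^{-\alpha}$ along $\N$ if $0<\alpha<1/d$. For $\alpha>1/d$ and $A>2/\lambda$, this fails along $\Pc_A$.
\end{thm}

\subsection{The critical scale}
Theorem \ref{thm:Han} leaves open all radii of the form $(\log N)^{-1/d+o(1)}$. We show that the answer is decided by the quantity
\[\Theta(N,r)=\frac{r^d\log N}{\log\log N}.\]

\begin{thm}[The critical scale]\label{thm:main}
Let $r_N>0$ with $r_N\to0$.
\begin{enumerate}[(i)]
\item If $\Theta(N,r_N)\to\infty$, then almost all eigenstates are equidistributed at the scales $r_N$ along $\N$.
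\item Suppose that $\Theta(N,r_N)$ is bounded on an infinite set $\Gc\subset\Pc_A$. Then there is $c>0$ such that, for each large $N\in\Gc$, some eigenbasis has $\Dc_{r_N}(\psi)\ge c$ for all of its elements $\psi$.
\item If $r_N$ is non-increasing, then almost all eigenstates are equidistributed at the scales $r_N$ along $\N$ if and only if $\Theta(N,r_N)\to\infty$.
\end{enumerate}
\end{thm}

So the critical scale is $(\log\log N/\log N)^{1/d}$. In particular, equidistribution fails at the endpoint $\alpha=1/d$ of Theorem \ref{thm:Han}. We deduce Theorem \ref{thm:main} from matching bounds on the discrepancy.

\begin{thm}[The order of the discrepancy]\label{thm:rate}
Let $A\ge4$. There are $c,C>0$, depending only on $M$ and $A$, such that the following hold for all large $N$ and all $r$ with
\[\Theta=\Theta(N,r)\ge A^{-1}\quad\text{and}\quad r\le(\log N)^{-1/A}.\]
\begin{enumerate}[(i)]
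\item In every orthonormal basis of quasimodes of order $A/\log N$, and so in every eigenbasis, all but at most $N(\log N)^{-4}$ elements satisfy $\Dc_r(\psi)\le C\Theta^{-1/2}$.
\item If $N\in\Pc_A$, then there is an eigenbasis all of whose elements satisfy $\Dc_r(\psi)\ge c\Theta^{-1/2}$.
\end{enumerate}
\end{thm}

For quasimodes, \cite[Proposition 4.7]{Han2} required the order $(\log N)^{-2}$. For a fixed observable, Schubert \cite{Schu} proved that the logarithmic bound on the quantum variance, which goes back to Zelditch \cite{Z2}, is attained by cat maps. Theorem \ref{thm:rate} is a counterpart of that result for the supremum over shrinking balls. Explicit eigenstates for short periods are studied by Faure--Nonnenmacher--De Bi\`evre \cite{FNDB} and Koirala \cite{K}.

By (i) of Theorem \ref{thm:rate}, at the critical scale almost all eigenstates still give every ball at most a constant times its volume. At any scale of smaller order, this can fail.

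\begin{thm}[Concentration below the critical scale]\label{thm:below}
Let $s_N>0$ with $\Theta(N,s_N)\to0$. There are $\delta_N\to0$ and, for each large $N\in\Pc_A$, an eigenbasis in which all but at most $\delta_NN$ elements satisfy
\[\sup_{x\in\T^d}\frac{\mu_\psi(B(x,r))}{\Vol(B(x,r))}\ge\frac1{\delta_N}\quad\text{for all }r\in(0,s_N].\]
\end{thm}

This was proved in \cite[Theorem 1.8]{Han2} for $s_N=(\log N)^{-\alpha}$ with $\alpha>1/d$.

Heuristically, an eigenstate is an average over orbit segments with about $\log N$ points. That many random points fill $r^{-d}$ boxes evenly exactly when $r^d\log N$ is much larger than $\log(1/r)$. The two directions of the proof implement this picture in different ways.

The upper bound replaces the moments of fixed order in \cite{Han2} by a Bernstein inequality for visits to a small ball (Proposition \ref{prop:Bernstein}). Blocks of time of length about $\log\log N$ decouple by a separation of frequencies, a variant of the cluster lemma \cite[Lemma 4.4]{Han2}; see Conze--Le Borgne--Roger \cite{CLR} for this method. Decoupling alone would lose a second factor $\log\log N$, which we avoid by estimating the returns within a block. Classical large deviations were used for eigenfunctions by Anantharaman--Rivi\`ere \cite{AR}.

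The lower bound weights the coherent states by Riesz products (see Zygmund \cite{Zy}) that favor orbits with too many visits to a ball. The main difficulty is that the projection onto an eigenspace involves a full quantum period, during which the evolution is not classical. An invariant quadratic form modulo $N$ shows that only the linear terms of the Riesz product survive the projection, and these terms are non-negative. The eigenbasis is then chosen greedily, as in \cite[Section 6]{Han2}.

\subsection{Polynomial scales}
A simpler argument gives smaller scales as soon as $P(N)\ge(\log N)^{2+\ve}$. A Hecke eigenbasis is an eigenbasis that also diagonalizes the Hecke operators of Kurlberg--Rudnick \cite{KR1}.

\begin{thm}[Polynomial scales]\label{thm:poly}\leavevmode
\begin{enumerate}[(i)]
\item Let $\ve>0$ and let $\Gc\subset\N$ be infinite. If $r_N\to0$ and $r_N^d\ge P(N)^{-1/2+\ve}$ for $N\in\Gc$, then almost all eigenstates are equidistributed at the scales $r_N$ along $\Gc$. In particular, this holds for $r_N=N^{-\beta}$ with $0<\beta<\frac1{4d}$, along a set of full density.
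\item If $M=\Id\pmod4$ and $0<\beta<\frac1{2d}$, then almost all elements of Hecke eigenbases are equidistributed at the scales $N^{-\beta}$ along $\N$.
\end{enumerate}
\end{thm}

The exponents $\frac14$ and $\frac18$ in (i) improve $\frac1{12}$ and $\frac1{16}$ in \cite[Theorem 1.3]{Han2}, and no parity condition on $M$ is needed. The exponents $\frac12$ and $\frac14$ in (ii) improve $\frac1{10}$ and $\frac1{12}$ in \cite[Theorem 1.4]{Han2}. For prime $N$, they correspond to the square root bound of Gurevich--Hadani \cite{GH}. We do not claim that Theorem \ref{thm:poly} is sharp: the optimal scale for long periods remains open.

\subsection*{Organization of the paper}
Section \ref{sec:classical} contains the classical estimates. Section \ref{sec:quantum} recalls the quantization and describes the eigenspaces for short periods. The positive results are proved in Section \ref{sec:positive}, and the negative ones in Section \ref{sec:negative}.

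\section{Hyperbolic toral automorphisms}\label{sec:classical}
From now on, $A\ge4$ is fixed, which is no loss of generality. The letters $c$ and $C$ stand for positive constants that depend only on $M$ and $A$, and $N$ is large in terms of $M$ and $A$. We set
\[L=\log N,\quad T=\left\lfloor\frac L{10\lambda}\right\rfloor,\quad D=\lceil L^5\rceil,\quad G=\left\lceil\frac{20\log D}\lambda\right\rceil.\]
Thus $T$ is comparable to $L$, $G$ is comparable to $\log L$, and $e^{\lambda T}\le N^{1/10}$. Note that $e^\lambda>2$.

\subsection{Separation of frequencies}
Write $u\wedge v=u_2v_1-u_1v_2$ and $\eb_u(y)=e^{2\pi iu\wedge y}$. Then $\eb_u\circ M^s=\eb_{M^{-s}u}$. The coefficient of $\eb_u$ in a function $f$ is denoted by $\tilde f(u)$. The integer quadratic form
\[\Nc(u)=u\wedge Mu\]
is invariant under $M$. It does not vanish on $\Z^2\setminus\{0\}$, because $M$ has no rational eigenvector. If $u_+$ and $u_-$ are the coordinates of $u$ along the unstable and stable eigenvectors, then $|\Nc(u)|$ is a fixed multiple of $|u_+u_-|$. Hence, as in \cite[Lemma 2]{FNDB},
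\begin{equation}\label{eq:bad}
|u_+u_-|\ge c\quad\text{for }u\in\Z^2\setminus\{0\}.
\end{equation}
For a finite interval $I\subset\Z$, let $\mathcal F(I)$ be the set of all sums $\sum_{s\in I}M^{-s}\xi_s$ with $\xi_s\in\Z^2$ and $|\xi_s|_\infty\le3D$.

\begin{lemma}[Separation of frequencies]\label{lemma:sep}
Let $I_1,\ldots,I_k$ be intervals with $k\ge2$ and $\min I_{j+1}-\max I_j\ge G$.
\begin{enumerate}[(i)]
\item If $u_j\in\mathcal F(I_j)\setminus\{0\}$ for each $j$, then $|\Nc(u_1+\cdots+u_k)|\ge D^3$.
\item If $f_j$ is a trigonometric polynomial with frequencies in $\mathcal F(I_j)$, then $\int\prod_jf_j=\prod_j\int f_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=\sum_ju_j$ and $t=\min I_k$. Summing geometric series gives
\[|(u_k)_+|\le CDe^{-\lambda t}\quad\text{and}\quad|(u-u_k)_-|\le CDe^{\lambda(t-G)}.\]
The first bound and \eqref{eq:bad} give $|(u_k)_-|\ge cD^{-1}e^{\lambda t}$. Since $e^{\lambda G}\ge D^{20}$, the second bound then gives $|u_-|\ge cD^{-1}e^{\lambda t}$. Symmetrically, $|u_+|\ge cD^{-1}e^{-\lambda\max I_1}$. So $|\Nc(u)|\ge cD^{-2}e^{\lambda G}\ge D^3$, which is (i). By (i), applied to the non-zero terms, a sum of frequencies $u_j\in\mathcal F(I_j)$ vanishes only if every $u_j$ does. This gives (ii).
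\end{proof}

\subsection{Short returns}
In the rest of this section, the radius $r$ satisfies
\begin{equation}\label{eq:range}
r^d\ge L^{-1}\quad\text{and}\quad r\le2L^{-1/A}.
\end{equation}
Write $\nu=\Vol(B(0,r))$. Functions on $\T$ are viewed as functions of the first coordinate on $\T^2$. So the frequencies of functions on $\T^d$ lie in $\Lambda$, where $\Lambda=\{0\}\times\Z$ for $d=1$ and $\Lambda=\Z^2$ for $d=2$.

Let $K$ be the product of $d$ Fej\'er kernels of order $D$. It is non-negative, has integral $1$, and has mass at most $C/(Dh)$ outside $B(0,h)$. Our test functions are
\[a_x=K*\one_{B(x,r)}\quad\text{and}\quad b_x=a_x-\nu\quad\text{for }x\in\T^d.\]
So $a_x$ is an average of indicator functions of balls of radius $r$, it has mean $\nu$, and its frequencies satisfy $|\xi|_\infty<D$. If $|\xi|_\infty\le(10r)^{-1}$, then $\cos(2\pi\xi\wedge y)\ge\frac12$ for $|y|\le r$, and the Fej\'er multiplier is at least $\frac12$. Therefore,
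\begin{equation}\label{eq:Fourier}
|\tilde a_x(\xi)|\ge\frac\nu4\quad\text{for }\xi\in\Lambda\text{ with }|\xi|_\infty\le\frac1{10r},\quad\text{and so}\quad\int a_x^2\ge c\nu.
\end{equation}

\begin{lemma}[Short returns]\label{lemma:returns}
Let $I$ be an interval of at most $G$ integers. For all $k\ge1$ and $x\in\T^d$,
\[\sum_{\substack{t_1<\cdots<t_k\\t_i\in I}}\int_{\T^2}\prod_{i=1}^ka_x\circ M^{t_i}\le C4^k|I|\nu.\]
\end{lemma}
\begin{proof}
Let $B_1,\ldots,B_k\subset\T^2$ be balls of radius $r$ if $d=2$, and vertical strips of width $2r$ if $d=1$. We claim that $E=\bigcap_iM^{-t_i}B_i$ satisfies
\begin{equation}\label{eq:returns}
\Leb(E)\le C\nu\prod_{i=2}^k2\left(r+e^{-\lambda(t_i-t_{i-1})}\right).
\end{equation}
By invariance, we may take $t_1=0$. Let $v$ be the unstable eigenvector with first coordinate $1$. For $y\in\T^2$, let $m(y)$ be the measure of the set of $s\in[-r,r]$ with $y+sv\in E$. Then $\int m=2r\Leb(E)$. Moreover, $m$ vanishes outside the $Cr$-neighborhood of $B_1$, which has measure at most $C\nu$.

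Fix $y$ and $i\ge2$. The first coordinate of $M^{t_i}(y+sv)$ moves with speed $e^{\lambda t_i}$. So the condition $M^{t_i}(y+sv)\in B_i$ confines $s$ to a union of intervals of length $2re^{-\lambda t_i}$, whose centers are spaced by $e^{-\lambda t_i}$. An interval of length $2re^{-\lambda t_{i-1}}$ meets at most $2re^{\lambda(t_i-t_{i-1})}+2$ of them. Starting from $[-r,r]$, we obtain
\[m(y)\le2re^{-\lambda t_k}\prod_{i=2}^k\left(2re^{\lambda(t_i-t_{i-1})}+2\right)=2r\prod_{i=2}^k2\left(r+e^{-\lambda(t_i-t_{i-1})}\right).\]
This proves \eqref{eq:returns}. By averaging over the centers, the same bound holds for each integral in the lemma. Since $Gr\le1$, we have $\sum_{t=1}^G2(r+e^{-\lambda t})\le4$. It remains to sum over $t_1$ and the gaps.
\end{proof}

\begin{prop}[Bernstein inequality]\label{prop:Bernstein}
Let $\Sigma_{x,t}=\sum_{0\le s<t}b_x\circ M^s$. For $t\le T$ and $|\theta|\le\frac1{20}$,
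\[\int_{\T^2}e^{\theta\Sigma_{x,t}}\le e^{C\theta^2L\nu}.\]
\end{prop}
\begin{proof}
Put $z=e^{2\theta}-1$, so that $|z|\le\frac18$. Convexity gives $e^{2\theta a}\le1+za$ for $a\in[0,1]$. Cut $\{0,\ldots,t-1\}$ into consecutive blocks of length $G$, the last one possibly shorter. For each block $I$, we expand the product and apply Lemma \ref{lemma:returns} to the terms of degree at least two:
\[\int\prod_{s\in I}(1+za_x\circ M^s)\le1+z|I|\nu+Cz^2|I|\nu\le e^{(2\theta+C\theta^2)|I|\nu}.\]
Let $W$ be the union of the even blocks, or of the odd blocks. By (ii) of Lemma \ref{lemma:sep},
\[\int\exp\Big(2\theta\sum_{s\in W}b_x\circ M^s\Big)\le e^{-2\theta|W|\nu}\int\prod_{s\in W}(1+za_x\circ M^s)\le e^{C\theta^2|W|\nu}.\]
The Cauchy--Schwarz inequality combines the two estimates.
\end{proof}

\subsection{Riesz products}
Let $J=\lfloor T/(2G)\rfloor$ and $\theta=c_0\Theta(N,r)^{-1/2}$, where $c_0=c_0(M,A)>0$ is chosen below. By \eqref{eq:range}, $\theta\le c_0\sqrt{\log L}$. Define
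\[F_x=\sum_{s=0}^{G-1}b_x\circ M^s,\quad F_{x,j}=F_x\circ M^{2jG},\quad\rho_x=\prod_{j=0}^{J-1}(1+\theta F_{x,j}),\quad\rho=\int_{\T^d}\rho_x\,dx.\]

\begin{prop}[Riesz products]\label{prop:Riesz}
If $c_0$ is small enough, then the following hold.
\begin{enumerate}[(i)]
\item Each $\rho_x$ is a probability density on $\T^2$, and $\|\rho-1\|_{L^2}\le L^{-1/(4A)}$.
\item We have $\rho_x=1+\theta\sum_jF_{x,j}+\rho_x'$, where all frequencies $u$ of $\rho_x'$ satisfy $|\Nc(u)|\ge D^3$. Both $\rho_x$ and $\rho'_x$ have frequencies of length at most $N^{1/9}$, and Fourier coefficients of $\ell^1$ norm at most $N^{1/100}$.
\item Suppose that $\theta\ge1$. Outside a set $\Omega\subset\T^2$ of measure at most $C/\theta+L^{-1/(4A)}$,
\[\max_{x\in\T^d}\sum_{s=0}^{T-1}a_x(M^sy)\ge c\theta L\nu.\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $S_x=F_x+G\nu=\sum_{s<G}a_x\circ M^s$. Since $0\le a_x\le1$, Lemma \ref{lemma:returns} gives $\int S_x^2\le C_1G\nu$ and $\int S_x^3\le C_1G\nu$ for a constant $C_1\ge1$. Also, $\int S_x^2\ge G\int a_x^2$, and $G\nu\to0$. So by \eqref{eq:Fourier},
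\begin{equation}\label{eq:moments}
cG\nu\le\int F_x^2\le CG\nu\quad\text{and}\quad\int|F_x|^3\le CG\nu.
\end{equation}

(i) The factors of $\rho_x$ are positive, since $F_x\ge-G\nu$ and $\theta G\nu\to0$. By (ii) of Lemma \ref{lemma:sep}, $\int\rho_x=1$ and
\[\int\rho_x\rho_{x'}=\Big(1+\theta^2\int F_xF_{x'}\Big)^J\le e^{J\theta^2\gamma(x,x')},\quad\text{where }\gamma(x,x')=\int S_xS_{x'}.\]
We have $0\le\gamma\le C_1G\nu$. Since $\int a_x(y)\,dx=\nu$ for every $y$, the mean of $\gamma$ over $(x,x')$ is $(G\nu)^2$. Bounding the exponential by its chord on $[0,C_1G\nu]$, we get
\[\|\rho-1\|_{L^2}^2=\int\rho^2-1\le G\nu\,e^{C_1JG\theta^2\nu}\le G\nu\,L^{Cc_0^2}.\]
As $\nu\le CL^{-1/A}$, this is at most $L^{-1/(2A)}$ for small $c_0$.

(ii) The terms of $\rho_x'$ are products of at least two of the $F_{x,j}$, and these have mean zero. So (i) of Lemma \ref{lemma:sep} applies. All frequencies have length at most $CDe^{\lambda T}\le N^{1/9}$. The $\ell^1$ norms are at most $(1+4\theta GD^2)^J\le D^{3J}\le e^{3\lambda T/40}\le N^{1/100}$.

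(iii) By (ii) of Lemma \ref{lemma:sep}, the $F_{x,j}$ are uncorrelated with respect to $\rho_x\,dy$. Each has mean $\theta\int F_x^2$ and second moment $\int F_x^2(1+\theta F_x)$. By \eqref{eq:moments}, the sum $Y_x=\sum_jF_{x,j}$ has mean at least $2c\theta L\nu$ and variance at most $C\theta L\nu$. Let $\Omega$ be the set on which $Y_x<c\theta L\nu$ for all $x$. Since $L\nu\ge1$, Chebyshev's inequality gives $\int_\Omega\rho_x\le C/\theta$ for every $x$. Hence,
\[\Leb(\Omega)\le\int_\Omega\rho+\|\rho-1\|_{L^2}\le C/\theta+L^{-1/(4A)}.\]
Finally, $\sum_{s<T}a_x\circ M^s\ge Y_x$.
\end{proof}

\section{Quantum cat maps}\label{sec:quantum}
\subsection{Quantization}
The facts in this subsection are standard; see \cite{BD,FNDB}, and \cite[Section 3]{Han2} for the present normalizations. The translation operators $T_N(n)$, $n\in\Z^2$, are unitary on $\Hc_N$. They satisfy $T_N(n)^*=T_N(-n)$ and
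\[T_N(m)T_N(n)=e^{\frac{\pi i}Nm\wedge n}T_N(m+n),\quad\hat MT_N(n)\hat M^{-1}=T_N(Mn).\]
Up to a phase factor, $T_N(n)$ depends only on $n$ modulo $N$. With $\tau=N^{-1}\Tr$, the $T_N(n)$ for $n$ modulo $N$ form an orthonormal basis of the operators on $\Hc_N$ for the inner product $\tau(XY^*)$.

Let $\ell=|\Tr M-2|$. The quantum period $Q$ is the least positive integer for which $\hat M^Q$ is scalar. It is a multiple of $P(N)$, and by \cite[Proposition 2.5 and Lemma 3.5]{Han2},
\[\lambda^{-1}(2L-\log4)\le P(N)\le Q\le\ell P(N).\]
In particular, $T\le Q\le CL$ for $N\in\Pc_A$.

The coherent states $\Phi_y\in\Hc_N$, $y\in\T^2$, satisfy $\|\Phi_y\|^2\le2$. The Husimi function and the anti-Wick quantization are
\[\Hr_\psi(y)=N|\langle\psi,\Phi_y\rangle|^2\quad\text{and}\quad\Aw(f)\psi=N\int_{\T^2}f(y)\langle\psi,\Phi_y\rangle\Phi_y\,dy.\]
By \cite[Lemma 3.7]{Han2},
\begin{equation}\label{eq:aw}
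\Aw(\eb_n)=e^{-\pi|n|^2/(2N)}T_N(n).
\end{equation}
In particular, $\Aw(1)=\Id$. The definitions and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:awfacts}
\|\Aw(f)\psi\|^2\le\int|f|^2\Hr_\psi\quad\text{and}\quad\tau(\Aw(f)X)=\int f(y)\langle X\Phi_y,\Phi_y\rangle\,dy.
\end{equation}
By \cite[Lemma 3.9]{Han2}, for unit vectors $\psi$ and $0<s\le\frac12$,
\begin{equation}\label{eq:overlap}
\int_{\dist(y',y)<s}\Hr_\psi(y')\,dy'\ge|\langle\psi,\Phi_y\rangle|^2-49e^{-\pi Ns^2/4}.
\end{equation}

For a bounded Borel function $f$ on $\T^d$, define $\hat f$ by $\langle\hat f\psi,\psi\rangle=\int f\,d\mu_\psi$. For $\xi\in\Lambda$, the operator $\hat\eb_\xi$ equals $T_N(\xi)$ if $d=1$, and it is given by \eqref{eq:aw} if $d=2$. For $s\le T$, the frequencies of $b_x\circ M^s$ have length at most $CDN^{1/10}$. Comparing Fourier modes, we obtain
\begin{equation}\label{eq:Egorov}
\big\|\hat\Sigma_{x,t}-\Aw(\Sigma_{x,t})\big\|\le N^{-1/2}\quad\text{for }t\le T,\quad\text{where }\hat\Sigma_{x,t}:=\sum_{0\le s<t}\hat M^{-s}\hat b_x\hat M^s.
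\end{equation}

\subsection{Traces}
For an integer vector or matrix $X$, let $\ord X$ be the least $q\in\N$ with $qX=0\pmod N$. It divides $N$. Write $o_t=\ord(M^t-\Id)$. If $M^t-\Id$ annihilates $q\xi$ modulo $N$, then it also annihilates $qM\xi$. The matrix with columns $\xi$ and $M\xi$ has determinant $\pm\Nc(\xi)$. Hence,
\begin{equation}\label{eq:ord}
o_t\le|\Nc(\xi)|\ord\big((M^t-\Id)\xi\big)\quad\text{for }\xi\in\Z^2\setminus\{0\}.
\end{equation}
The bound $o_t^{-1/2}$ in the next lemma is a familiar property of the Weil representation.

\begin{lemma}[Traces]\label{lemma:trace}
Let $t\in\Z$. Then $\hat M^t$ commutes with $T_N(n)$ for $n\in\ell o_t\Z^2$. Moreover,
\[|\tau(\hat M^tT_N(n))|\le\min\left\{o_t^{-1/2},(\ell/\ord n)^{1/2}\right\}\quad\text{for all }n\in\Z^2.\]
\end{lemma}
\begin{proof}
For $k\in\Z^2$, we have $M^to_tk=o_tk\pmod N$. So $\hat M^tT_N(o_tk)\hat M^{-t}=\chi(k)T_N(o_tk)$, where $\chi$ is a character of $\Z^2$ by the product rule. Conjugating by $\hat M$ shows that $\chi(Mk)=\chi(k)$. Since $|\det(M-\Id)|=\ell$, we have $\ell\Z^2\subset(M-\Id)\Z^2$. So $\chi$ is trivial on $\ell\Z^2$, which is the first claim.

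Let $W=\hat M^tT_N(n)$. Then $|\Tr W|^2$ is the trace of the map $X\mapsto WXW^*$. This map sends $T_N(k)$ to a unimodular multiple of $T_N(M^tk)$. So $|\Tr W|^2$ is at most the size of the kernel of $M^t-\Id$ on $(\Z/N\Z)^2$. The image has exponent $o_t$, so the kernel has at most $N^2/o_t$ elements. This gives the first bound, and also the second if $\ell o_tn=0\pmod N$. Otherwise, conjugation by some $T_N(\ell o_tk)$ multiplies $W$ by a number different from $1$, and $\Tr W=0$.
\end{proof}

\subsection{Eigenspaces for short periods}
Let $\Pi$ be the orthogonal projection onto an eigenspace of $\hat M$, with eigenvalue $e^{i\omega}$. Put $U=e^{-i\omega}\hat M$. Then $U^Q=\Id$, and
\begin{equation}\label{eq:Pi}
\Pi=\frac1Q\sum_{t\bmod Q}U^t,\qquad\Pi T_N(\xi)\Pi=\frac1Q\sum_{t\bmod Q}\Pi T_N(M^t\xi).
\end{equation}
By Lemma \ref{lemma:trace},
\begin{equation}\label{eq:Pitrace}
|\tau(\Pi T_N(n))|\le(\ell/\ord n)^{1/2}.
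\end{equation}
Let $f(\xi)=\tau(T_N(\xi)^*\Pi T_N(\xi)\Pi)$. This is the normalized square of the Hilbert--Schmidt norm of $\Pi T_N(\xi)\Pi$, so $f\ge0$.

\begin{prop}[Eigenspaces for short periods]\label{prop:eigen}
Let $N\in\Pc_A$. For every eigenspace,
\[\tau(\Pi)\ge\frac cL\quad\text{and}\quad\sum_{\xi\in\Lambda,\ 0<|\xi|_\infty\le R}f(\xi)\ge\frac{cR^d\tau(\Pi)}L\quad\text{for }C\le R\le L.\]
\end{prop}
\begin{proof}
\textit{Step 1: Exceptional times.} Let $Z$ be the set of $t$ modulo $Q$ with $o_t\le N^{1/4}$. Suppose that $0\le t'<t<Q$ both lie in $Z$. Then $o_{t-t'}\le o_to_{t'}\le N^{1/2}$. So the non-zero matrix $M^{t-t'}-\Id$ is divisible by an integer of size at least $N^{1/2}$, and $t-t'\ge cL$. Hence $|Z|\le z$ for an integer $z=z(M,A)$. By \eqref{eq:Pi} and Lemma \ref{lemma:trace},
\begin{equation}\label{eq:refined}
|\tau(\Pi T_N(n))|\le\frac zQ\left(\frac\ell{\ord n}\right)^{1/2}+N^{-1/8}.
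\end{equation}

\textit{Step 2: A gap in the orders.} Let $w=(0,1)\in\Lambda$. For $m\in\N$, put
\[k=64\ell z^4(\ell m)^4,\quad g=z\ell m|\Nc(w)|k^2,\quad H=\{t\bmod Q:o_t\text{ divides }m\}.\]
The set $H$ is a subgroup. We claim that $m\le C$ can be chosen so that
\begin{equation}\label{eq:gap}
o_t>g\quad\text{for all }t\notin H.
\end{equation}
Start with $m=1$. If some $t$ violates \eqref{eq:gap}, replace $m$ by $mo_t$. During the first $z+1$ steps, $m$ and $g$ are bounded in terms of $M$ and $A$, so $H\subset Z$. Each step enlarges $H$. Thus the process stops within $z$ steps.

\textit{Step 3: The dimension.} The projection $\Pi_H=|H|^{-1}\sum_{t\in H}U^t$ dominates $\Pi$, so it is not zero. By Lemma \ref{lemma:trace}, it commutes with $T_N(n)$ for $n\in\ell m\Z^2$. Expanding in translation operators shows that the average of $T_N(n)\Pi_HT_N(n)^*$ over $n$ modulo $N$ is $\tau(\Pi_H)\Id$. The terms are non-negative, and a proportion at least $(\ell m)^{-2}$ of them equal $\Pi_H$. So $\tau(\Pi_H)\ge(\ell m)^{-2}$. By \eqref{eq:gap} and Lemma \ref{lemma:trace},
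\begin{equation}\label{eq:dim}
Q\tau(\Pi)\ge|H|\tau(\Pi_H)-\frac zk-QN^{-1/8}\ge\frac1{2(\ell m)^2}.
\end{equation}
This proves the first inequality.

\textit{Step 4: Good frequencies.} Call $\xi\in\ell m\Lambda$ good if $\ord((M^t-\Id)\xi)>k$ for all $t\in Z\setminus H$. For every $\xi\in\ell m\Lambda$, one of the vectors $\xi+i\ell mw$ with $0\le i\le z$ is good. If not, two of them would fail for the same $t$. Subtracting would give $\ord((M^t-\Id)w)\le z\ell mk^2$, contrary to \eqref{eq:ord} and \eqref{eq:gap}. So there are at least $cR^d$ good vectors with $0<|\xi|_\infty\le R$.

For such a vector, \eqref{eq:Pi} gives
\[Qf(\xi)=\sum_{t\bmod Q}\tau\big(\Pi T_N(M^t\xi)T_N(-\xi)\big).\]
Each term with $t\in H$ equals $\tau(\Pi)$, by Lemma \ref{lemma:trace}. By \eqref{eq:refined}, the choice of $k$, and \eqref{eq:dim}, the terms with $t\in Z\setminus H$ have total size at most $\tau(\Pi)/4+zN^{-1/8}$. By \eqref{eq:ord} and \eqref{eq:Pitrace}, each term with $t\notin Z$ has size at most $CLN^{-1/8}$. Hence $Qf(\xi)\ge\tau(\Pi)/2$. Since $f\ge0$ everywhere, the second inequality follows.
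\end{proof}

\section{Equidistribution at small scales}\label{sec:positive}
\subsection{The upper bound on the discrepancy}
\begin{proof}[Proof of (i) of Theorem \ref{thm:rate}]
Write $\delta=\Theta^{-1/2}$. The hypotheses give $L^{-1/2}\le\delta\le A^{1/2}$ and $\delta\nu\ge c/L$. Also, $\delta^2L\nu$ is comparable to $\log L$.

\textit{Step 1: Finitely many test functions.} Let $h=L^{-2}$, and let $X\subset\T^d$ be an $h$-dense set with at most $CL^4$ points. For $x\in X$, let $a_x^\pm$ be the test functions for the radii $r\pm2h$. These radii satisfy \eqref{eq:range}, and the means $\nu_\pm$ of $a_x^\pm$ equal $\nu(1+O(L^{-1}))$. If $\dist(x',x)\le h$, then the tail bound on $K$ gives
\[a_x^--CL^{-3}\le\one_{B(x',r)}\le a_x^++CL^{-3}.\]
So it suffices to show that all but $NL^{-4}$ elements $\psi$ of the basis satisfy
\begin{equation}\label{eq:goal}
|\langle\hat b\psi,\psi\rangle|\le C\delta\nu\quad\text{for all }b=a_x^\pm-\nu_\pm\text{ with }x\in X.
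\end{equation}
We write $\Sigma_t$ and $\hat\Sigma_t$ for the sums associated with such a function $b$.

\textit{Step 2: The exceptional set.} Apply Proposition \ref{prop:Bernstein} with $\theta=\pm\delta/(20A)$. By Markov's inequality, for $C_2$ large enough,
\[\Leb\{|\Sigma_t|>C_2\delta L\nu\}\le2e^{-(cC_2-C)\delta^2L\nu}\le L^{-30}.\]
The union $E$ of these sets, over all $b$ and all $t\le T$, has measure at most $CL^{-25}$. For any orthonormal basis $\{\psi_j\}$, we have $\sum_j\Hr_{\psi_j}(y)=N\|\Phi_y\|^2\le2N$. Apply this to the given basis and to its image under $\hat M$. It follows that all but $NL^{-4}$ elements $\psi$ satisfy
\[\int_E\Hr_\psi+\int_E\Hr_{\hat M\psi}\le L^{-20}.\]
For such $\psi$, since $|\Sigma_t|\le T$, \eqref{eq:awfacts} and \eqref{eq:Egorov} give
\begin{equation}\label{eq:Sigma}
\|\hat\Sigma_t\psi\|+\|\hat\Sigma_t\hat M\psi\|\le C\delta L\nu\quad\text{for all }b\text{ and all }t\le T.
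\end{equation}

\textit{Step 3: Averaging in time.} Let $m_t=\langle\hat b\hat M^t\psi,\hat M^t\psi\rangle$. By \eqref{eq:Sigma}, the average of $m_t$ over $0\le t<T$ has size at most $C\delta\nu$. Telescoping gives
\[m_t-m_0=\langle\hat\Sigma_t\hat M\psi,\hat M\psi\rangle-\langle\hat\Sigma_t\psi,\psi\rangle.\]
Since $\hat\Sigma_t$ is self-adjoint and $\|\hat M\psi-e^{i\omega}\psi\|\le A/L$, we obtain
\[|m_t-m_0|\le\frac AL\big(\|\hat\Sigma_t\psi\|+\|\hat\Sigma_t\hat M\psi\|\big)\le C\delta\nu.\]
Hence $|m_0|\le C\delta\nu$, which is \eqref{eq:goal}.
\end{proof}

To change the radius, let $0<r\le R\le\frac18$. Fubini's theorem gives
\begin{equation}\label{eq:Fubini}
\int_{B(x,R-r)}\mu_\psi(B(x',r))\,dx'\le\Vol(B(0,r))\,\mu_\psi(B(x,R))\le\int_{B(x,R+r)}\mu_\psi(B(x',r))\,dx'.
\end{equation}
Consequently,
\begin{equation}\label{eq:radius}
\Dc_R(\psi)\le\Dc_r(\psi)+3(1+\Dc_r(\psi))\frac rR.
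\end{equation}

\begin{proof}[Proof of (i) of Theorem \ref{thm:main}]
Let $r_N'=\min\{r_N\Theta(N,r_N)^{-1/(2d)},L^{-1/4}\}$. Then $r_N'/r_N\to0$ and $\Theta(N,r_N')\to\infty$. Apply (i) of Theorem \ref{thm:rate} at the radius $r_N'$ with $A=4$, and then apply \eqref{eq:radius}.
\end{proof}

\subsection{Polynomial scales}
In this subsection, the constants may also depend on $\ve$ and $\beta$.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
\textit{Step 1: Symmetries.} In (i), let $\Gamma$ be the cyclic group generated by $M$ modulo $N$. In (ii), let $\Gamma$ be the group of matrices modulo $N$ through which the Hecke operators act on frequencies. By \cite[Section 5]{KR1}, it consists of integer polynomials in $M$ with determinant $1$ modulo $N$, and $|\Gamma|\ge N^{1-o(1)}$. In both cases, we may assume that $r^d\ge|\Gamma|^{-1/2+\ve}$ for some $\ve\in(0,\frac12)$. Each $g\in\Gamma$ comes from a unitary operator that is diagonal in the given basis $\{\psi_j\}$ and conjugates $T_N(\xi)$ to a unimodular multiple of $T_N(g\xi)$.

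Let $\Gamma_\xi$ be the stabilizer of $\xi$. Choose one conjugate of $T_N(\xi)$ for each point of the orbit $\Gamma\xi$, and let $Y$ be their average. Then $Y$ has the same diagonal entries as $T_N(\xi)$, and $\tau(YY^*)=|\Gamma_\xi|/|\Gamma|$. So
\begin{equation}\label{eq:orbit}
\frac1N\sum_j|\langle T_N(\xi)\psi_j,\psi_j\rangle|\le\left(\frac{|\Gamma_\xi|}{|\Gamma|}\right)^{1/2}.
\end{equation}

\textit{Step 2: Stabilizers.} Let $q=\gcd(\xi_1,\xi_2,N)$ and $\xi=q\xi'$. We claim that $|\Gamma_\xi|\le Cq^2$. Let $g\in\Gamma_\xi$, and write $X=g-\Id=u\Id+vM$ with $u,v\in\Z$. We work modulo $N/q$, where $\xi'$ is primitive and $X\xi'=0$. Then $\det X=0$, and $\det g=1$ gives $\Tr X=2u+v\Tr M=0$. So $2X=v(2M-(\Tr M)\Id)$. The square of $2M-(\Tr M)\Id$ is the scalar $\Delta=(\Tr M)^2-4$, so $v\Delta=0$. This leaves at most $2\Delta$ pairs $(u,v)$ modulo $N/q$, and the claim follows.

Let $R=r^{-1}|\Gamma|^{\ve/4}\le|\Gamma|$. We claim that
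\begin{equation}\label{eq:stabsum}
\sum_{\xi\in\Lambda,\ 0<|\xi|<R}|\Gamma_\xi|^{1/2}\le CR^d|\Gamma|^{\ve/4}.
\end{equation}
For $d=2$, the sum is at most $C\sum_{q<R}q(R/q)^2\le CR^2\log R$. For $d=1$, group the terms by their stabilizer $\Gamma'$. The vectors in $\Lambda$ fixed by $\Gamma'$ are the multiples of some $(0,l)$ with $l\ge1$, and $|\Gamma'|\le Cl^2$. So each $\Gamma'$ contributes at most $CR$. In (i), the number of subgroups is the number of divisors of $|\Gamma|$. In (ii), the stabilizer depends only on $q$, which divides $N$. The divisor bound proves \eqref{eq:stabsum}.

\textit{Step 3: Conclusion.} By \cite[Lemma 4.3]{Han2}, for $r\le\frac14$ and $R\ge1/r$,
\[\Dc_r(\psi)\le\frac C{Rr}+C\sum_{\xi\in\Lambda,\ 0<|\xi|<R}|\langle T_N(\xi)\psi,\psi\rangle|.\]
Since $R^d\le|\Gamma|^{1/2-\ve/2}$, \eqref{eq:orbit} and \eqref{eq:stabsum} show that the average of $\Dc_r(\psi_j)$ over $j$ is at most $C|\Gamma|^{-\ve/4}$. This tends to $0$, and Markov's inequality gives the equidistribution. The last statement in (i) follows because $P(N)\ge N^{1/2}$ on a set of full density, by Kurlberg--Rudnick \cite[Theorem 17]{KR2}.
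\end{proof}

\section{Eigenbases that are not equidistributed}\label{sec:negative}
Throughout this section, $N\in\Pc_A$.

\subsection{The lower bound on the discrepancy}
The first lemma upgrades a positive proportion of a basis to the whole basis.

\begin{lemma}[Spreading the discrepancy]\label{lemma:spread}
Let $k\in\N$ and $\eta>0$. Suppose that a subspace $V\subset\Hc_N$ contains at least $\dim V/k$ orthonormal vectors with $\Dc_r>\eta$. Then $V$ has an orthonormal basis all of whose elements satisfy $\Dc_r\ge\eta/(2k)$.
\end{lemma}
\begin{proof}
Split $V$ orthogonally into subspaces $\C v\oplus W$ of dimension at most $k$, one for each of the given vectors $v$. For each $v$, choose $x$ so that the operator $X=\hat f$, where $f=\nu^{-1}\one_{B(x,r)}-1$, satisfies $|\langle Xv,v\rangle|>\eta$. The traces of the compressions of $X$ to $W$ and to $\C v\oplus W$ differ by more than $\eta$. So one of them exceeds $\eta/2$ in absolute value.

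On that subspace, apply the discrete Fourier transform to an orthonormal basis of eigenvectors of the compression. In the resulting basis, all diagonal entries of $X$ are equal. So they have absolute value at least $\eta/(2k)$. If the subspace is $W$, we complete this basis by $v$.
\end{proof}

\begin{proof}[Proof of (ii) of Theorem \ref{thm:rate}]
Write $\delta=\Theta^{-1/2}$, so that $\theta=c_0\delta$ in Proposition \ref{prop:Riesz} and $\delta\nu\ge c/L$. Fix an eigenspace $V$, with projection $\Pi$. It suffices to construct the basis in $V$.

\textit{Step 1: Testing against Riesz products.} By \eqref{eq:awfacts},
\[\mathcal I:=\int_{\T^d}\int_{\T^2}\rho_x(y)\langle\hat b_x\Pi\Phi_y,\Pi\Phi_y\rangle\,dy\,dx=\int_{\T^d}\tau\big(\Aw(\rho_x)\Pi\hat b_x\Pi\big)\,dx.\]
We show that
\begin{equation}\label{eq:I}
\mathcal I\ge c_1\delta\nu\,\tau(\Pi)\quad\text{for some }c_1=c_1(M,A)>0.
\end{equation}
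Decompose $\rho_x$ as in (ii) of Proposition \ref{prop:Riesz}. The constant term contributes $0$, since $\int\hat b_x\,dx=0$.

Let $u$ be a frequency of $\rho_x'$, and let $\xi$ be a frequency of $b_x$. Then $|\Nc(\xi)|\le CD^2<|\Nc(u)|$, so
\[0<|\Nc(u)-\Nc(\xi)|\le CN^{2/9}.\]
For any $t$, let $q=\ord(u+M^t\xi)$. Then $u=-M^t\xi$ modulo $N/q$. By the invariance of $\Nc$, the integer $N/q$ divides $\Nc(u)-\Nc(\xi)$. Hence $q\ge N^{1/2}$. By \eqref{eq:Pi} and \eqref{eq:Pitrace},
\[\big|\tau\big(T_N(u)\Pi T_N(\xi)\Pi\big)\big|\le CN^{-1/4}.\]
Summing over $u$ and $\xi$, we see that $\rho_x'$ contributes at most $CD^2N^{1/100-1/4}\le N^{-1/5}$ in absolute value.

The linear part of $\rho_x$ is $\theta$ times a sum of $JG$ functions $b_x\circ M^s$ with $s<T$. Integration over $x$ pairs the frequency $\xi$ of $\hat b_x$ with the frequency $-M^{-s}\xi$ of $b_x\circ M^s$. Since $\hat M$ is scalar on $V$,
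\[\tau\big(T_N(-M^{-s}\xi)\Pi T_N(\xi)\Pi\big)=f(\xi)\ge0.\]
The Gaussian factors from \eqref{eq:aw} are positive and tend to $1$ uniformly. By \eqref{eq:Fourier} and Proposition \ref{prop:eigen} with $R=(10r)^{-1}$, the linear part contributes at least
\[\frac{\theta JG}2\sum_{\xi\ne0}|\tilde a_0(\xi)|^2f(\xi)\ge c\theta L\nu^2\,\frac{r^{-d}\tau(\Pi)}L\ge c\delta\nu\,\tau(\Pi).\]
This is at least $cL^{-2}$, so it dominates the error $N^{-1/5}$. This proves \eqref{eq:I}.

\textit{Step 2: The averaged weight.} The non-zero frequencies $n$ of $\rho^2$ have length at most $2N^{1/9}$, so $\ord n\ge N^{1/2}$. The Fourier coefficients of $\rho^2$ have $\ell^1$ norm at most $N^{1/50}$. By \eqref{eq:awfacts}, \eqref{eq:Pitrace}, and (i) of Proposition \ref{prop:Riesz},
\[\int\rho(y)^2\|\Pi\Phi_y\|^2\,dy=\tau(\Pi)\int\rho^2+O(N^{-1/5})\le4\tau(\Pi).\]
If $\Pi'$ is the projection onto a subspace $V'\subset V$, then $\int\|\Pi'\Phi_y\|^2\,dy=\tau(\Pi')$. So the Cauchy--Schwarz inequality gives
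\begin{equation}\label{eq:CS}
\int\rho(y)\|\Pi'\Phi_y\|\,\|\Pi\Phi_y\|\,dy\le2\tau(\Pi)\left(\frac{\dim V'}{\dim V}\right)^{1/2}.
\end{equation}

\textit{Step 3: Selecting the vectors.} Let $C_3$ be the constant in (i) of Theorem \ref{thm:rate}. Let $V_0$ be the span of a maximal orthonormal family in $V$ with $\Dc_r>C_3\delta$. This family extends to an eigenbasis, so $\dim V_0\le NL^{-4}$. By Proposition \ref{prop:eigen}, $\dim V_0/\dim V\le CL^{-3}$. In the orthogonal complement of $V_0$ in $V$, let $V_1$ be the span of a maximal orthonormal family with $\Dc_r>c_1\delta/4$. Write $V=V_0\oplus V_1\oplus V_2$ orthogonally.

Since $a_x$ is an average of indicator functions of balls, $|\langle\hat b_x\psi,\psi\rangle|\le\nu\Dc_r(\psi)$ for unit vectors $\psi$. By maximality, the compressions of the self-adjoint operator $\hat b_x$ to $V_1\oplus V_2$ and to $V_2$ have norms at most $C_3\delta\nu$ and $c_1\delta\nu/4$, respectively. Also, $\|\hat b_x\|\le1$. So for $\vp\in V$ with components $\vp_i\in V_i$,
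\[\langle\hat b_x\vp,\vp\rangle\le\frac{c_1\delta\nu}4\|\vp\|^2+2C_3\delta\nu\|\vp_1\|\|\vp\|+2\|\vp_0\|\|\vp\|.\]
Take $\vp=\Pi\Phi_y$ and integrate against $\rho_x(y)\,dy\,dx$. By \eqref{eq:I} and \eqref{eq:CS},
\[c_1\le\frac{c_1}2+4C_3\left(\frac{\dim V_1}{\dim V}\right)^{1/2}+\frac{CL^{-3/2}}{\delta\nu}.\]
The last term tends to $0$. Hence $\dim V_1\ge c\dim V$, and Lemma \ref{lemma:spread} gives the required basis of $V$.
\end{proof}

\begin{proof}[Proof of (ii) and (iii) of Theorem \ref{thm:main}]
(ii) Define $R_N$ by $\Theta(N,R_N)=1$. By (ii) of Theorem \ref{thm:rate}, some eigenbasis has $\Dc_{R_N}\ge c$ for all its elements. By \eqref{eq:radius}, there is $\eta>0$ such that these elements satisfy $\Dc_{r_N}\ge c/2$ whenever $r_N\le\eta R_N$. For the other $N\in\Gc$, the quantity $\Theta(N,r_N)$ is bounded above and below by positive constants. For them, we apply (ii) of Theorem \ref{thm:rate} at the radius $r_N$, with a larger $A$.

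(iii) Sufficiency is (i). For necessity, fix $A>2/\lambda$. By \cite[Proposition 2.5]{Han2} and its proof, the integers $N_k=\sinh(\lambda k)/\sinh\lambda$ lie in $\Pc_A$ for large $k$. So equidistribution along $\N$ and (ii) force $\Theta(N_k,r_{N_k})\to\infty$. The ratios $N_k/N_{k-1}$ are bounded and $r_N$ is non-increasing. Hence $\Theta(N,r_N)\ge\frac12\Theta(N_k,r_{N_k})$ for $N_{k-1}<N\le N_k$ and large $k$.
\end{proof}

\subsection{Concentration below the critical scale}
\begin{proof}[Proof of Theorem \ref{thm:below}]
Let $r=\max\{s_N,L^{-1/d}\}$. Then \eqref{eq:range} holds and $\Theta(N,r)\to0$. So the parameter $\theta$ in Proposition \ref{prop:Riesz} tends to infinity. In each eigenspace, choose a maximal orthonormal family of vectors $\psi$ with
\begin{equation}\label{eq:large}
\sup_{x\in\T^d}\mu_\psi(B(x,r))>\theta^{1/2}\nu.
\end{equation}
Let $W$ be the orthogonal complement of all these vectors, and let $\Pi_W$ be the projection onto $W$. Then $W$ is a sum of subspaces of the eigenspaces. We show that $\dim W=o(N)$.

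Let $\vp\in W$ be a unit vector, with components $\vp_V$ in the eigenspaces $V$. Averaging over the quantum period removes the cross terms. So by maximality,
\[\frac1Q\sum_{t=0}^{Q-1}\langle\hat a_x\hat M^t\vp,\hat M^t\vp\rangle=\sum_V\langle\hat a_x\vp_V,\vp_V\rangle\le\theta^{1/2}\nu.\]
The terms on the left are non-negative, and $T\le Q\le CL$. Keep only those with $t<T$. By \eqref{eq:Egorov}, the non-negative function $E_x=\sum_{t<T}a_x\circ M^t$ satisfies
\[\int E_x\Hr_\vp\le C\theta^{1/2}L\nu\quad\text{for all }x\in\T^d.\]
Let $y\notin\Omega$, where $\Omega$ is the set in (iii) of Proposition \ref{prop:Riesz}. Choose $x$ with $E_x(y)\ge c\theta L\nu$. The Lipschitz constant of $E_x$ is at most $CD^3e^{\lambda T}\le N^{1/8}$. So $E_x\ge c\theta L\nu/2$ within distance $N^{-1/4}$ of $y$. Now \eqref{eq:overlap} gives $|\langle\vp,\Phi_y\rangle|^2\le C\theta^{-1/2}$. Taking the supremum over $\vp$, we get $\|\Pi_W\Phi_y\|^2\le C\theta^{-1/2}$. Therefore,
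\[\frac{\dim W}N=\int\|\Pi_W\Phi_y\|^2\,dy\le2\Leb(\Omega)+C\theta^{-1/2}\to0.\]

Complete the chosen vectors to an eigenbasis. All but $o(N)$ of its elements satisfy \eqref{eq:large}. For these elements and every $r'\le r$, the second inequality in \eqref{eq:Fubini} gives
\[\sup_{x\in\T^d}\frac{\mu_\psi(B(x,r'))}{\Vol(B(x,r'))}\ge2^{-d}\theta^{1/2}.\]
The right-hand side tends to infinity, which completes the proof.
\end{proof}

\begin{thebibliography}{FNDB}
\bibitem[AR]{AR} N. Anantharaman and G. Rivi\`ere, \emph{Dispersion and controllability for the Schr\"odinger equation on negatively curved manifolds}, Anal. PDE 5 (2012), 313--338.
\bibitem[BD]{BD} A. Bouzouina and S. De Bi\`evre, \emph{Equipartition of the eigenfunctions of quantized ergodic maps on the torus}, Comm. Math. Phys. 178 (1996), 83--105.
\bibitem[CZ]{CZ} R. Chang and S. Zelditch, \emph{Log-scale equidistribution of zeros of quantum ergodic eigensections}, Ann. Henri Poincar\'e 19 (2018), 3783--3814.
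\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. 102 (1985), 497--502.
\bibitem[CLR]{CLR} J.-P. Conze, S. Le Borgne, and M. Roger, \emph{Central limit theorem for products of toral automorphisms}, arXiv:1006.4051.
\bibitem[FNDB]{FNDB} F. Faure, S. Nonnenmacher, and S. De Bi\`evre, \emph{Scarred eigenstates for quantum cat maps of minimal periods}, Comm. Math. Phys. 239 (2003), 449--492.
\bibitem[GH]{GH} S. Gurevich and R. Hadani, \emph{Proof of the Kurlberg--Rudnick rate conjecture}, Ann. of Math. 174 (2011), 1--54.
\bibitem[H1]{Han1} X. Han, \emph{Small scale quantum ergodicity in negatively curved manifolds}, Nonlinearity 28 (2015), 3263--3288.
\bibitem[H2]{Han2} X. Han, \emph{Small scale quantum ergodicity in cat maps}, arXiv:2005.00648, version of 2026.
\bibitem[HB]{HB} J. H. Hannay and M. V. Berry, \emph{Quantization of linear maps on a torus: Fresnel diffraction by a periodic grating}, Phys. D 1 (1980), 267--290.
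\bibitem[HR]{HR} H. Hezari and G. Rivi\`ere, \emph{$L^p$ norms, nodal sets, and quantum ergodicity}, Adv. Math. 290 (2016), 938--966.
\bibitem[K]{K} R. Koirala, \emph{Equidistribution of eigenfunctions of quantum cat maps}, arXiv:2605.06569.
\bibitem[KR1]{KR1} P. Kurlberg and Z. Rudnick, \emph{Hecke theory and equidistribution for the quantization of linear maps of the torus}, Duke Math. J. 103 (2000), 47--77.
\bibitem[KR2]{KR2} P. Kurlberg and Z. Rudnick, \emph{On quantum ergodicity for linear maps of the torus}, Comm. Math. Phys. 222 (2001), 201--227.
\bibitem[Sc]{Schu} R. Schubert, \emph{On the rate of quantum ergodicity for quantised maps}, Ann. Henri Poincar\'e 9 (2008), 1455--1477.
\bibitem[Sh]{Sh} A. Shnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk 29 (1974), 181--182.
\bibitem[Z1]{Z1} S. Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. 55 (1987), 919--941.
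\bibitem[Z2]{Z2} S. Zelditch, \emph{On the rate of quantum ergodicity I: Upper bounds}, Comm. Math. Phys. 160 (1994), 81--92.
\bibitem[Z3]{Z3} S. Zelditch, \emph{Index and dynamics of quantized contact transformations}, Ann. Inst. Fourier 47 (1997), 305--363.
\bibitem[Zy]{Zy} A. Zygmund, \emph{Trigonometric series}, Cambridge University Press, 1959.
\end{thebibliography}
\end{document}
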